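\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{introtheorem}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
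\newcommand{\Vc}{\mathcal{V}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\arw}{\longrightarrow}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Tilting bundles and nodal GM varieties]
{Tilting bundles and categorical resolutions of nodal Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Grzelakowski, Rampazzo and Zhang, which
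describes the resolved Kuznetsov component of a one-nodal ordinary
Gushel--Mukai variety by an even Clifford algebra on $\PP^2$. Over each
coordinate chart of the projection from the node, both the blowup of the node
and the associated quadric fibration lie in a trivial $\PP^1$-bundle. A sum of
two line bundles is therefore tilting on both, and this replaces the analysis
of the flop, the Bondal--Orlov theorem and the computation of mutations.
Finally, we show that the Clifford description holds without the generality
hypotheses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $3\leq n\leq5$ and put $r=n-2$. An ordinary Gushel--Mukai (GM) variety of
dimension $n$ is cut out in the Pl\"ucker embedding of $\Gr(2,5)$ by $5-n$
hyperplanes and one quadric \cite{DK}:
\[
\sfX=\Gr(2,5)\cap\PP^{n+4}\cap\sfQ.
\]
When $\sfX$ is smooth, Kuznetsov and Perry \cite{KPe} constructed a
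semiorthogonal decomposition
\[
D^b(\sfX)=\bigl\langle\Ku(\sfX),\Oc,\Uc^\vee,\ldots,
\Oc((r-1)\sfH),\Uc^\vee((r-1)\sfH)\bigr\rangle,
\]
in which $\Uc$ is the tautological bundle and $\sfH$ is the Pl\"ucker class.
For $n=4$ the Kuznetsov component $\Ku(\sfX)$ is a $K3$ category, like that of
a cubic fourfold. Kuznetsov \cite{Kcubic} showed that when a cubic fourfold
acquires a node, its $K3$ category has a categorical resolution, in the sense
of \cite{Kres}, by the derived category of a $K3$ surface. The counterpart for
GM varieties is due to Grzelakowski, Rampazzo and Zhang \cite{GRZ}. Our purpose
is to give a simpler proof of their theorem, and we first recall their approach.

\subsection*{Derived categories of nodal GM varieties}
Suppose that the only singularity of $\sfX$ is a node $x$, and let $\wt\sfX$ be
the blowup of $x$, with exceptional divisor $\sfE$. The categorical resolution
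$\wt{\Ku}(\sfX)$ is defined by
\begin{equation}\label{eq:sod}
D^b(\wt\sfX)=\bigl\langle\Oc_\sfE(r\sfE),\ldots,\Oc_\sfE(\sfE),\wt{\Ku}(\sfX),
\Oc,\Uc^\vee,\ldots,\Oc((r-1)\sfH),\Uc^\vee((r-1)\sfH)\bigr\rangle.
\end{equation}
A construction of Kuznetsov and Prokhorov \cite{KPr} restricts to a birational
map from $\wt\sfX$ to a quadric fibration $\sfR\arw\PP^2$. The argument of
\cite{GRZ} has four steps.
\begin{enumerate}
\item The singularities of the image of $\sfX$ under projection from $x$ are
determined, and $\wt\sfX\dashrightarrow\sfR$ is shown to be a relative Atiyah
flop.
\item The Bondal--Orlov theorem \cite{BO}, in the relative form of \cite{ADM},
gives $D^b(\wt\sfX)\simeq D^b(\sfR)$.
\item The exceptional objects in Equation~\eqref{eq:sod} undergo a sequence of
mutations.
\item The resulting objects are carried across the flop and compared with
Kuznetsov's decomposition of $D^b(\sfR)$. For $\Uc^\vee(-\sfE)$ this requires
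an elementary modification on the common blowup of $\wt\sfX$ and $\sfR$.
\end{enumerate}

\subsection*{Main result}
We prove \cite[Theorem 1]{GRZ} in its original form. Its hypotheses are
recalled in Notation~\ref{not:gm} and Assumption~\ref{ass:general}.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:intro_main}
Let $\sfX$ be a one-nodal ordinary GM variety of dimension $3\leq n\leq5$ for
which Assumption~\ref{ass:general} holds, and let $\Cc$ be the even Clifford
algebra of the quadric fibration $\sfR\arw\PP^2$, of relative dimension $n-2$.
Then
\[
\wt{\Ku}(\sfX)\simeq D^b(\PP^2,\Cc).
\]
If $n=4$, this category is equivalent to $D^b(\sfS,\alpha)$, where the $K3$
surface $\sfS$ is the double plane branched along the discriminant sextic and
$\alpha$ is the Brauer class defined by $\Cc$.
\end{introtheorem}

The proof rests on an observation about the nine coordinate charts $\Omega$ of
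the space $\PP^8$ to which $\sfX$ is projected from $x$
(Lemma~\ref{lem:charts}). Over $\Omega$, both $\wt\sfX$ and $\sfR$ are closed
subschemes of $\Omega\times\PP^1$, and
\[
\Uc^\vee(-\sfE)\simeq\Oc\oplus\Oc(-\sfE).
\]
Beilinson's bundle $\Oc\oplus\Oc(\pm1)$ is tilting on every closed subscheme of
$\Omega\times\PP^1$. Since $\wt\sfX$ and $\sfR$ agree in codimension one, the
two endomorphism algebras coincide, which replaces steps (1) and (2). The
splitting shows that the resulting equivalence sends $\Uc^\vee(-\sfE)$ to its
strict transform, which replaces step (4). To avoid step (3) we regard
$\wt{\Ku}(\sfX)$ as a Verdier quotient. Then only the subcategory generated by
the exceptional objects matters, and one exact sequence determines it
(Lemma~\ref{lem:generators}).

The method of comparing two small modifications through a common endomorphism
algebra is that of Van den Bergh \cite{VdB}, whose introduction recalls the
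classical case of the Atiyah flop; see also \cite[Example 5.3]{TU}. We prove the
elementary instance that we need in Proposition~\ref{prop:tilting}. From
\cite{GRZ} we take the model $\sfR$ and the plan of comparing with Kuznetsov's
decomposition. The bundles of Lemma~\ref{lem:generators}, and the one use we
make of the Serre functor, also occur in the proof of
\cite[Proposition 3.6]{GRZ}. No statement of \cite{GRZ} or \cite{KPr}, and no
theorem on flops, is used below.

\subsection*{An application}
As the argument needs no local model for the birational map, it extends to
special members of the family. This extension is not used in the proof of
Theorem~\ref{thm:intro_main}.

\begin{introtheorem}[Theorem~\ref{thm:all}]\label{thm:intro_all}
For every one-nodal GM variety $\sfX$ as in Notation~\ref{not:gm}, the map
$\sfR\arw\PP^2$ is a flat quadric fibration with smooth total space, and
$\wt{\Ku}(\sfX)\simeq D^b(\PP^2,\Cc)$.
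\end{introtheorem}

\subsection*{Notations \& conventions}
Schemes are of finite type over $\CC$, and functors are exact and $\CC$-linear.
We write $\PP(-)$ for the space of lines and $D^b(-)$ for the derived category
of complexes with bounded coherent cohomology. Modules are right modules.
Pullbacks of bundles and divisor classes keep their names. The subcategory
\emph{generated} by a set of objects is the smallest thick subcategory
containing them.

\section{Two birational models over a projective space}\label{sec:models}

Let $V=P\oplus W$ with $\dim P=2$ and $\dim W=3$. Put
\[
\sfG=\Gr(2,V),\qquad x=[P]\in\sfG,\qquad
A=\wedge^2V/{\wedge^2P}=(P\otimes W)\oplus\wedge^2W,
\]
so that $\PP(A)$ is the target of the projection from $x$. Choose a basis
$\xi_1,\ldots,\xi_5$ of $V^\vee$ such that $\xi_3,\xi_4,\xi_5$ vanish on $P$,
and set $x_{ij}=\xi_i\wedge\xi_j$. The nine forms $x_{ij}$ with $i<j$ and
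$j\geq3$ are coordinates on $A$. By a \emph{chart} we mean one of the
corresponding affine open sets $\Omega=\{x_{ij}\neq0\}\subset\PP(A)$. We denote
by $\sfM$ the Segre threefold
$\PP(P)\times\PP(W)\subset\PP(P\otimes W)\subset\PP(A)$.

\begin{notation}\label{not:gm}
Let $l_1,\ldots,l_{5-n}$ be linear forms and let $q$ be a quadratic form on
$A$. These $6-n$ equations define subschemes
\[
\Sigma\subset\PP(A),\qquad\sfX\subset\sfG,\qquad\sfZ=\sfM\cap\Sigma.
\]
We always suppose that $\sfX$ has dimension $n$, is smooth away from $x$, and
has an ordinary double point at $x$.
\end{notation}

\subsection{The blowup of the node}
Let $\wt\sfG=\Bl_x\sfG$ and $\wt\sfX=\Bl_x\sfX$. We write $\sfE$ for the
exceptional divisor of either blowup, and $e$ for its equation. Projection from
$x$ becomes a morphism $\pi:\wt\sfG\arw\PP(A)$, given by the sections
$x_{ij}/e$. The hyperplane class $h$ of $\PP(A)$ thus pulls back to
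$\sfH-\sfE$.

The form $q$ vanishes doubly at $x$, and a node has embedding dimension $n+1$.
Hence the $l_i$ have independent differentials on $\sfG$ at $x$, and $q$ has
multiplicity exactly two on the smooth germ that they define. It follows that
$\wt\sfX$ is cut out in $\wt\sfG$ by the $l_i/e$ and $q/e^2$, that is,
\[
\wt\sfX=\pi^{-1}(\Sigma).
\]
This variety is smooth. Its exceptional divisor is a smooth quadric of
dimension $r+1$ with normal bundle $\Oc(-1)$.

\subsection{The model fibered in quadrics}
Let $\sfB=\Gr(2,W)\simeq\PP^2$, with tautological subbundle $\Vc$ and
hyperplane class $\zeta=c_1(\Vc^\vee)$. Consider the rank-five bundle
\[
\Gc=\wedge^2(P\oplus\Vc)/{\wedge^2P}=(P\otimes\Vc)\oplus\wedge^2\Vc
\ \subset\ A\otimes\Oc_\sfB.
\]
Its projectivization $\sfG^+=\PP_\sfB(\Gc)\subset\PP(A)\times\sfB$ is a smooth
sixfold. Let $\rho:\sfG^+\arw\PP(A)$ be the first projection, and define
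\[
\sfR=\rho^{-1}(\Sigma).
\]
We write $\psi:\sfR\arw\sfB$ for the second projection and
$\nu:\Gc\arw\Oc_\sfB^{\oplus(5-n)}$ for the map given by the $l_i$. Together
with Notation~\ref{not:gm}, the following conditions make up
\cite[Assumption 2.7]{GRZ}.

\begin{assumption}\label{ass:general}
The equations are general in the following sense:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $l_i$ define a smooth subvariety of $\sfG$;
\item the equations of $\Sigma$ cut $\sfM$ transversally, so that
$\dim\sfZ=n-3$;
\item $\nu$ is onto;
\item the restriction of $q$ to $\ker\nu$ has corank at most one everywhere,
and its discriminant curve is smooth.
\end{enumerate}
\end{assumption}

By (iii) and (iv), the bundle $\ker\nu$ has rank $n$, and $q$ does not vanish
identically on any of its fibers. Hence $\sfR$ is a Cartier divisor in
$\PP_\sfB(\ker\nu)$, so it is Cohen--Macaulay of pure dimension $n$, and $\psi$
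is a flat quadric fibration of relative dimension $r$. Since
$c_1(\Gc)=-3\zeta=K_\sfB$, we have $K_{\sfG^+}=-5h$, and by adjunction
\begin{equation}\label{eq:canonical}
\omega_\sfR\simeq\Oc(-rh).
\end{equation}

\subsection{Comparison of the two models}
The next two lemmas concern only $\wt\sfG$ and $\sfG^+$. They pass to $\wt\sfX$
and $\sfR$ by restriction over $\Sigma$.

\begin{lemma}\label{lem:charts}
Let $\Omega=\{x_{ij}\neq0\}$ be a chart.
\begin{enumerate}
\item There is a closed embedding $\pi^{-1}(\Omega)\subset\Omega\times\PP^1$
over $\Omega$ with $\Oc(-\sfE)\simeq\Oc_{\PP^1}(-1)$.
\item There is a closed embedding $\rho^{-1}(\Omega)\subset\Omega\times\PP^1$
over $\Omega$ with $\Oc(\zeta-h)\simeq\Oc_{\PP^1}(1)$.
\item On $\pi^{-1}(\Omega)$ one has $\Uc^\vee(-\sfE)\simeq\Oc\oplus\Oc(-\sfE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Oc(h)$ is trivial over $\Omega$.

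(1) The variety $\wt\sfG$ is closed in $\Bl_x\PP(\wedge^2V)$. This is a
$\PP^1$-bundle over $\PP(A)$, trivial over $\Omega$, and its exceptional divisor
is a section.

(2) Represent a point of $\sfB$ by its equation
$y=y_3\xi_3+y_4\xi_4+y_5\xi_5$. The form $\xi_i\wedge y$ vanishes on
$\wedge^2\ker y$, so the relation
\[
x_{i3}y_3+x_{i4}y_4+x_{i5}y_5=0
\]
holds on $\sfG^+$. Over $\Omega$ it can be solved for $y_j$, and the other two
coordinates give the embedding.

(3) Regard $\xi_i$ and $\xi_j$ as sections of $\Uc^\vee$. The second vanishes
at $x$, because $j\geq3$. We obtain a map
\[
(\xi_i,\ \xi_j/e):\Oc(-\sfE)\oplus\Oc\arw\Uc^\vee(-\sfE)
\]
whose determinant $x_{ij}/e$ is invertible on $\pi^{-1}(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:open}
There is an isomorphism
$\wt\sfG\setminus\pi^{-1}(\sfM)\simeq\sfG^+\setminus\rho^{-1}(\sfM)$ over
$\PP(A)$. It identifies $\Uc^\vee(-\sfE)$ with $\Vc^\vee$, and $\Oc(-\sfE)$
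with $\Oc(\zeta-h)$.
\end{lemma}

\begin{proof}
The projection $\Uc\arw W\otimes\Oc$ vanishes at $x$. Dividing it by $e$ gives
a map $s:\Uc(\sfE)\arw W\otimes\Oc$ on $\wt\sfG$. At a plane $U\neq P$ the
kernel of $s$ is $U\cap P$. If this is nonzero, then $U=\langle p,p'+w\rangle$
with $p,p'\in P$ and $w\in W$, and $\pi(U)=[p\otimes w]\in\sfM$. At a point
$[\phi]$ of $\sfE=\PP(\Hom(P,W))$ the map $s$ is $\phi$, up to a scalar. The
morphism $\pi$ identifies $\sfE$ with $\PP(P\otimes W)$, and the maps of rank
one with $\sfM$.

Thus $s$ has rank two outside $\pi^{-1}(\sfM)$, where it defines a morphism
$\beta$ to $\sfB$ with $\beta^*\Vc\simeq\Uc(\sfE)$. On the dense complement of
$\sfE$ we have $U\subset P\oplus\beta(U)$, so we obtain a morphism
\[
(\pi,\beta):\wt\sfG\setminus\pi^{-1}(\sfM)\arw\sfG^+\setminus\rho^{-1}(\sfM).
\]
It is proper because $\pi$ is proper. It is also injective. Indeed, two distinct
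points in a fiber of $\pi$ give a line through $x$ which meets $\sfG$ in length
at least three. As $\sfG$ is an intersection of quadrics, the line lies in
$\sfG$. It then consists of planes meeting $P$, so it projects to a point of
$\sfM$. A proper injective morphism between smooth irreducible complex sixfolds
is an isomorphism, by Zariski's main theorem. Finally, taking determinants in
$\beta^*\Vc^\vee\simeq\Uc^\vee(-\sfE)$ gives
$\beta^*\zeta=\sfH-2\sfE=h-\sfE$.
\end{proof}

\section{The resolved Kuznetsov component as a Clifford category}
\label{sec:categories}

\subsection{A reminder on decompositions and tilting}
We use three general facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:quotient} If $\Dc=\langle\Ac,\Bc,\Ac'\rangle$ is a
semiorthogonal decomposition, then $\Bc$ is equivalent to the Verdier quotient
of $\Dc$ by the subcategory generated by $\Ac$ and $\Ac'$. Indeed,
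$\Dc/\Ac'\simeq\langle\Ac,\Bc\rangle$ and $\langle\Ac,\Bc\rangle/\Ac\simeq\Bc$.
\item\label{fact:serre} If $\sfY$ is smooth and projective and
$D^b(\sfY)=\langle\Ac,\Bc\rangle$, then Serre duality gives
$D^b(\sfY)=\langle\Bc\otimes\omega_\sfY,\Ac\rangle$; see \cite{BK}.
\item\label{fact:morita} Let $\sfY$ be projective over an affine scheme. A
vector bundle $\Tc$ on $\sfY$ is \emph{tilting} if $\Ext^{>0}(\Tc,\Tc)=0$ and
$\mathbf{R}\Hom(\Tc,-)$ kills no nonzero object of
$D(\operatorname{Qcoh}\sfY)$. In that case $\mathbf{R}\Hom(\Tc,-)$ and
$-\otimes^{\mathbf{L}}_{\End\Tc}\Tc$ are inverse equivalences between
$D^b(\sfY)$ and the bounded derived category of finitely generated
$\End\Tc$-modules \cite[Theorem 7.6]{HVdB}.
\end{enumerate}

\subsection{The tilting equivalence}
Consider morphisms $f_i:\sfY_i\arw\PP(A)$ and line bundles $\Lc_i$ on $\sfY_i$,
for $i=1,2$, with the following properties.
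\begin{enumerate}[label=(\alph*)]
\item\label{hyp:line} For every chart $\Omega$ there is a closed embedding
$f_i^{-1}(\Omega)\subset\Omega\times\PP^1$ over $\Omega$, under which $\Lc_i$
is the restriction of $\Oc_{\PP^1}(1)$ or of $\Oc_{\PP^1}(-1)$.
\item\label{hyp:small} The schemes $\sfY_1$ and $\sfY_2$ are Cohen--Macaulay.
As schemes over $\PP(A)$ they share an open subscheme $\sfY^\circ$, with
complement of codimension at least two in each, on which $\Lc_1\simeq\Lc_2$.
\end{enumerate}
We say that vector bundles $\Fc_1$ on $\sfY_1$ and $\Fc_2$ on $\sfY_2$ are
\emph{matched} if they are isomorphic on $\sfY^\circ$ and, over every chart,
$\Fc_1$ is a direct sum of copies of $\Oc$ and $\Lc_1$.

\begin{proposition}\label{prop:tilting}
There is an equivalence $\Phi:D^b(\sfY_1)\arw D^b(\sfY_2)$ such that
$\Phi(\Fc_1)\simeq\Fc_2$ for every matched pair.
\end{proposition}

\begin{proof}
Put $\Tc_i=\Oc\oplus\Lc_i$ and $\Lambda_i=f_{i*}\sEnd(\Tc_i)$. We first deduce
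from \ref{hyp:line} alone that
\[
\Psi_i=\mathbf{R}f_{i*}\sHom(\Tc_i,-):D^b(\sfY_i)\arw D^b(\PP(A),\Lambda_i)
\]
is an equivalence. Let $\sfY=f_i^{-1}(\Omega)\subset\Omega\times\PP^1$. Since
$\Omega\times\PP^1$ is covered by two affine open sets, its coherent sheaves
have no cohomology in degrees above one. So $H^1(\sfY,\Oc(k))$ is a quotient of
$H^1(\Omega\times\PP^1,\Oc(k))$, and
\begin{equation}\label{eq:vanishing}
H^{>0}(\sfY,\Oc(k))=0\qquad(k\geq-1).
\end{equation}
In particular $\Ext^{>0}_\sfY(\Tc_i,\Tc_i)=0$. The Euler sequences
$0\to\Oc(k-1)\to\Oc(k)^{\oplus2}\to\Oc(k+1)\to0$ stay exact on $\sfY$. Hence a
complex killed by $\mathbf{R}\Hom_\sfY(\Tc_i,-)$ is right orthogonal to all
powers of the ample bundle $\Oc(1)$, and is zero. Thus $\Tc_i$ is tilting on
$\sfY$.

The functor $\Psi_i$ and its left adjoint
$f_i^{-1}(-)\otimes^{\mathbf{L}}_{f_i^{-1}\Lambda_i}\Tc_i$ are defined on
unbounded complexes and commute with restriction to the charts, where they
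become the functors of \ref{fact:morita}. Therefore both preserve $D^b$, and on
$D^b$ the unit and counit are isomorphisms (compare
\cite[Proposition 3.3.1]{VdB}). This proves that $\Psi_i$ is an equivalence.

Now we use \ref{hyp:small}. On any open subset of $\sfY_i$, homomorphisms of
vector bundles extend uniquely across the complement of $\sfY^\circ$. For a
matched pair, restriction to $\sfY^\circ$ therefore gives compatible
isomorphisms of algebras and of modules
\begin{equation}\label{eq:hartogs}
\Lambda_1\simeq\Lambda_2,\qquad
f_{1*}\sHom(\Tc_1,\Fc_1)\simeq f_{2*}\sHom(\Tc_2,\Fc_2).
\end{equation}
For the same reason, the splitting of $\Fc_1$ over a chart induces a splitting
of $\Fc_2$ into copies of $\Oc$ and $\Lc_2$. By Equation~\eqref{eq:vanishing},
neither of the bundles $\sHom(\Tc_i,\Fc_i)$ has higher direct images. So
Equation~\eqref{eq:hartogs} says that $\Psi_1(\Fc_1)\simeq\Psi_2(\Fc_2)$, and we
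take $\Phi=\Psi_2^{-1}\circ\Psi_1$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
Under Assumption~\ref{ass:general}, there is an equivalence
$\Phi:D^b(\wt\sfX)\arw D^b(\sfR)$ which, for all $k\in\ZZ$, sends
\[
\Oc(kh-\sfE)\mapsto\Oc(\zeta+(k-1)h),\qquad
\Oc(kh)\mapsto\Oc(kh),\qquad
\Uc^\vee(kh-\sfE)\mapsto\Vc^\vee(kh).
\]
Moreover, $\sfR$ is smooth.
\end{corollary}

\begin{proof}
Take $(\sfY_1,\Lc_1)=(\wt\sfX,\Oc(-\sfE))$ and
$(\sfY_2,\Lc_2)=(\sfR,\Oc(\zeta-h))$. Lemma~\ref{lem:charts} gives
\ref{hyp:line}, and shows that the preimages of $\sfZ$ have dimension at most
$\dim\sfZ+1=n-2$. Lemma~\ref{lem:open} then gives \ref{hyp:small}. The three
pairs are matched by Lemma~\ref{lem:open} and Lemma~\ref{lem:charts}(3), since
$\Oc(h)$ is trivial over the charts.

As $\wt\sfX$ is smooth, the equivalence shows that $\Ext^m(\Oc_p,\Oc_p)=0$ for
every closed point $p\in\sfR$ and $m\gg0$. By Serre's homological criterion,
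$\sfR$ is regular.
\end{proof}

\subsection{The exceptional objects on the blowup}
This subsection does not use Assumption~\ref{ass:general}. For completeness, we
first check that $\wt{\Ku}(\sfX)$ is well defined. The argument is the standard
one, as in \cite[Proposition 3.2]{GRZ}.

\begin{proposition}\label{prop:sod}
The $3r$ sheaves in Equation~\eqref{eq:sod} form an exceptional collection on
$\wt\sfX$. Hence there is a unique subcategory $\wt{\Ku}(\sfX)$ for which
Equation~\eqref{eq:sod} is a semiorthogonal decomposition.
\end{proposition}

\begin{proof}
The collection $\Oc,\Uc^\vee,\ldots,\Oc(4\sfH),\Uc^\vee(4\sfH)$ is exceptional
on $\sfG$ by \cite[Theorem 4.1]{Kgr}. Apart from $\Oc_\sfG$, the terms of the
Koszul resolution of $\Oc_\sfX$ are sums of bundles $\Oc(-m\sfH)$ with
$1\leq m\leq5-r$. For $0\leq k\leq r-1$ we have $1\leq k+m\leq4$, and so
\[
\Ext^\bullet_\sfX(\Fc(k\sfH),\Fc')\simeq\Ext^\bullet_\sfG(\Fc(k\sfH),\Fc')
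\qquad\text{for }\Fc,\Fc'\in\{\Oc,\Uc^\vee\}.
\]
Thus the $2r$ bundles form an exceptional collection on $\sfX$. They do so on
$\wt\sfX$ as well, because a node is a rational singularity.

On the quadric $\sfE$, the line bundles $\Oc_\sfE(b\sfE)$ with $1\leq b\leq r$
have no cohomology. A bundle $\Fc$ pulled back from $\sfX$ is trivial on $\sfE$,
so $\Ext^\bullet(\Fc,\Oc_\sfE(b\sfE))=0$. Finally, let $1\leq a\leq b\leq r$.
The resolution $\Oc((a-1)\sfE)\to\Oc(a\sfE)$ computes
$\Ext^\bullet(\Oc_\sfE(a\sfE),\Oc_\sfE(b\sfE))$ from the cohomology of
$\Oc_\sfE((b-a)\sfE)$ and $\Oc_\sfE((b-a+1)\sfE)$. The result is $\CC$ for $a=b$
and zero for $a<b$.
\end{proof}

\begin{lemma}\label{lem:generators}
Let $\Nc\subset D^b(\wt\sfX)$ be the subcategory generated by
\[
\Oc(kh-\sfE),\quad\Oc(kh),\quad\Uc^\vee(kh-\sfE)\qquad(0\leq k\leq r-1).
\]
Then $\wt{\Ku}(\sfX)\simeq D^b(\wt\sfX)/\Nc$.
\end{lemma}

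\begin{proof}
Tensor Equation~\eqref{eq:sod} by $\Oc(-r\sfE)$. By \ref{fact:quotient}, we get
$\wt{\Ku}(\sfX)\simeq D^b(\wt\sfX)/\Nc'$, where $\Nc'$ is generated by
\[
\Oc_\sfE(-k\sfE),\quad\Oc(k\sfH-r\sfE),\quad\Uc^\vee(k\sfH-r\sfE)
\qquad(0\leq k\leq r-1).
\]
We claim that $\Nc=\Nc'$. The $r$ sheaves $\Oc_\sfE(-k\sfE)\simeq\Oc_\sfE(kh)$
also belong to $\Nc$, being the cokernels of $\Oc(kh-\sfE)\to\Oc(kh)$. For a
bundle $\Fc$ pulled back from $\sfX$ there are exact sequences
\[
0\arw\Fc(-(k+1)\sfE)\arw\Fc(-k\sfE)\arw
\Oc_\sfE(-k\sfE)^{\oplus\operatorname{rk}\Fc}\arw0.
\]
So each of $\Nc$ and $\Nc'$ contains all of $\Fc,\Fc(-\sfE),\ldots,\Fc(-r\sfE)$
as soon as it contains one of them. Apply this to $\Fc=\Oc(k\sfH)$ and
$\Fc=\Uc^\vee(k\sfH)$. Since $kh=k\sfH-k\sfE$ and $k+1\leq r$, each of the two
subcategories contains the generators of the other.
\end{proof}

\subsection{The Clifford component}
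We recall two results of Kuznetsov on a flat quadric fibration
$\psi:\sfR\arw\sfB$ over a smooth base, of relative dimension $r$, with
relative hyperplane class $h$ and even Clifford algebra $\Cc$. First,
\cite[Theorem 4.2]{Kquad}, twisted by $\Oc(-h)$, gives a semiorthogonal
decomposition
\begin{equation}\label{eq:quadric}
D^b(\sfR)=\bigl\langle\Bc,\psi^*D^b(\sfB),\ldots,
\psi^*D^b(\sfB)\otimes\Oc((r-1)h)\bigr\rangle,\qquad\Bc\simeq D^b(\sfB,\Cc).
\end{equation}
Second, if $r$ is even and all fibers have corank at most one, then $\Cc$ is the
pushforward of an Azumaya algebra on the double cover of $\sfB$ branched along
the discriminant \cite[Proposition 3.13]{Kquad}.

\begin{theorem}[Theorem~\ref{thm:intro_main}]\label{thm:main}
Let $\sfX$ be as in Notation~\ref{not:gm}, and suppose that
Assumption~\ref{ass:general} holds. Then
$\wt{\Ku}(\sfX)\simeq D^b(\PP^2,\Cc)$. For $n=4$, the discriminant double cover
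$\sfS\arw\PP^2$ is a $K3$ surface of degree two, and
$\wt{\Ku}(\sfX)\simeq D^b(\sfS,\alpha)$ for the Brauer class $\alpha$ defined
by $\Cc$.
\end{theorem}

\begin{proof}
Insert Beilinson's decomposition
$D^b(\sfB)=\langle\Oc,\Vc^\vee,\Oc(\zeta)\rangle$ \cite{Bei} into
Equation~\eqref{eq:quadric}. The last object is then $\Oc(\zeta+(r-1)h)$. By
\ref{fact:serre} and Equation~\eqref{eq:canonical} we may move it to the front,
where it becomes $\Oc(\zeta-h)$:
\[
D^b(\sfR)=\bigl\langle\Oc(\zeta-h),\ \Bc,\ \Oc,\Vc^\vee,\Oc(\zeta),\ \ldots,\
\Oc((r-1)h),\Vc^\vee((r-1)h)\bigr\rangle.
\]
The exceptional objects in this decomposition are
\[
\Oc(\zeta+(k-1)h),\quad\Oc(kh),\quad\Vc^\vee(kh)\qquad(0\leq k\leq r-1).
\]
By Corollary~\ref{cor:equivalence}, they are the images under $\Phi$ of the
generators of $\Nc$. Lemma~\ref{lem:generators} and \ref{fact:quotient} now give
\[
\wt{\Ku}(\sfX)\simeq D^b(\wt\sfX)/\Nc\simeq D^b(\sfR)/\Phi(\Nc)
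\simeq\Bc\simeq D^b(\PP^2,\Cc).
\]

Let $n=4$. The discriminant is a section of
$\det(\ker\nu)^{-2}\simeq\Oc(6\zeta)$, and its zero locus is smooth by
Assumption~\ref{ass:general}(iv). A double plane branched along a smooth sextic
is a $K3$ surface of degree two. The algebra $\Cc$ is the pushforward of an
Azumaya algebra on this surface $\sfS$. If $\alpha$ is its Brauer class, then
$D^b(\PP^2,\Cc)\simeq D^b(\sfS,\alpha)$, because the cover is finite.
\end{proof}

\section{Nodal GM varieties without generality assumptions}\label{sec:all}

Without Assumption~\ref{ass:general}, the scheme $\sfZ$ need not be a transverse
intersection. We therefore compare the endomorphism algebras on the two ambient
sixfolds, and restrict afterwards.

\begin{theorem}[Theorem~\ref{thm:intro_all}]\label{thm:all}
Let $\sfX$ be as in Notation~\ref{not:gm}. Then $\nu$ is surjective, $\sfR$ is
smooth, $\psi$ is a flat quadric fibration of relative dimension $n-2$, and
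$\wt{\Ku}(\sfX)\simeq D^b(\PP^2,\Cc)$.
\end{theorem}

\begin{proof}
The cone over $\sfZ$ with vertex $x$ lies in $\sfX$, so $\dim\sfZ\leq n-1$.
Lemmas~\ref{lem:charts}(2) and~\ref{lem:open} then give $\dim\sfR\leq n$. Thus
the equations of $\Sigma$ cut out both $\wt\sfX\subset\wt\sfG$ and
$\sfR\subset\sfG^+$ in the expected codimension, and their Koszul complexes
resolve $\Oc_{\wt\sfX}$ and $\Oc_\sfR$.

Since $\dim\sfM=3$, the pairs $(\wt\sfG,\Oc(-\sfE))$ and
$(\sfG^+,\Oc(\zeta-h))$ satisfy \ref{hyp:line} and \ref{hyp:small}, with
$f_1=\pi$ and $f_2=\rho$. Let $\Fc_1,\Fc_2$ be a matched pair on them, such as
$\Tc_1,\Tc_2$ or a pair from Corollary~\ref{cor:equivalence}. We have seen that
$\Hc_i=\sHom(\Tc_i,\Fc_i)$ has no higher direct images. The Koszul complex is
pulled back from $\PP(A)$, so its tensor product with $\Hc_i$ is a finite left
resolution of $\Hc_i|_{f_i^{-1}(\Sigma)}$ by $f_{i*}$-acyclic sheaves. Such a
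resolution stays exact under $f_{i*}$, and the sheaf it resolves is
$f_{i*}$-acyclic. Consequently
\[
\mathbf{R}f_{i*}\bigl(\Hc_i|_{f_i^{-1}(\Sigma)}\bigr)
\simeq(f_{i*}\Hc_i)\otimes\Oc_\Sigma.
\]
These isomorphisms are induced by restriction, so they respect composition of
homomorphisms. Hence Equation~\eqref{eq:hartogs} descends from the sixfolds to
$\wt\sfX$ and $\sfR$. The functors $\Psi_i$ for $\wt\sfX$ and $\sfR$ are
equivalences, as this required only \ref{hyp:line}. All the conclusions of
Corollary~\ref{cor:equivalence} follow. In particular, $\sfR$ is smooth of
dimension $n$.

Suppose that at some $b\in\sfB$ either $\nu$ is not surjective or $q$ vanishes
on $\ker\nu_b$. Then a nontrivial linear combination of the $l_i$, or a quadric
$q-\sum m_il_i$ with $m_i\in A^\vee$, vanishes on $\Gc_b$. We may therefore
assume that one of the $6-n$ equations of $\sfR$ in $\sfG^+$ vanishes on the
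fiber $\PP(\Gc_b)\simeq\PP^4$. Near this fiber it has the form $t_1g_1+t_2g_2$,
where $t_1,t_2$ are local parameters at $b$, and $g_1,g_2$ are forms of positive
degree in the fiber coordinates. The other $5-n$ equations, together with $g_1$
and $g_2$, restrict to at most four forms on $\PP^4$, so they have a common
zero. At this point of $\sfR$ the differential of $t_1g_1+t_2g_2$ vanishes, and
the tangent space of $\sfR$ has dimension at least $n+1$. This is a
contradiction.

So $\nu$ is surjective and $\psi$ is a flat quadric fibration. Hence
Equations~\eqref{eq:canonical} and~\eqref{eq:quadric} hold, and the first part
of the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
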